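# Exact Limits on Realistic Pseudopotentials for Incompressible States in Quantum Wells of Arbitrary Shape and Dielectric Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all Coulomb pseudopotentials that can arise in a quasi-two-dimensional electron layer with an arbitrary subband density, placed in an arbitrary stack of dielectrics and gates. Up to scale and limits, they are exactly the positive mixtures of two-dimensional Yukawa pseudopotentials. This gives sharp bounds on every f-parameter in the lowest Landau level. In particular $f_5<27/50$ for every sample, and the finite-$\lambda$ model corresponds to no sample when $\lambda\ge3l_c$. For any electron number, we reduce bounds on the $\nu=1/3$ gap and Laughlin overlap of all samples to a one-parameter problem. For four electrons we prove that every sample has an overlap above $0.965$ and a gap above $0.17\,(V_1-V_3)$. In the second Landau level we obtain sharp inequalities that exclude hollow-core pseudopotentials, and we show that $f_5>7/10$. No choice of thickness or layered screening therefore makes the lowest level imitate the second. All results are analytic.

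## I. Background

Within one Landau level, the fractional quantum Hall effect (FQHE) is governed by the Hamiltonian

$$H=\sum_m V_m\hat N_m , \tag{1}$$

where $V_m$ are Haldane's pseudopotentials and $\hat N_m$ counts the pairs with relative angular momentum $m$ [1]. Only odd $m$ matter for polarized electrons. On a sphere with $N$ electrons and flux $2S=3(N-1)$, Laughlin's state $\Psi_L$ [2] is the unique zero mode of $\hat N_1$. The departure of $H$ from this hard-core model is measured by the f-parameters [3]

$$f_m=\frac{V_3-V_m}{V_1-V_3}. \tag{2}$$

Ortalano, He and Das Sarma [4] computed the $V_m$ of three GaAs structures in the local density approximation (LDA) and diagonalized $H$ for six electrons. The Laughlin overlap stayed large at all the densities they studied, although the finite-$\lambda$ model of Ref. 5 predicted a collapse in their widest well. For one $\nu=5/2$ sample they also found that moderate changes of density and dielectric mismatch did not produce the hollow-core interaction of Haldane and Rezayi [6].

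Later work enlarged the list of examples. Morf, d'Ambrumenil and Das Sarma [7] reproduced LDA pseudopotentials with Gaussian-type profiles and revised the gap estimates of Ref. 4. They also criticized the finite-$\lambda$ model and argued that thickness alone does not close the $1/3$ gap. Peterson, Jolicoeur and Das Sarma [8] observed that the f-parameters of square wells and heterostructures grow only slightly with width. It is known that no subband wave function yields the finite-$\lambda$ potential exactly [9]. Dielectric plates have been proposed as a means of tuning the $V_m$ [10], and calculations for particular wide wells continue [11]. Each of these studies treats selected profiles and environments. The recent proofs of a gap in the thermodynamic limit [12] concern the hard-core model itself.

In this paper we treat all profiles and all layered environments together. We characterize the attainable interactions (Sec. II), derive sharp limits on their pseudopotentials (Secs. III and IV), and apply these to $\nu=1/3$ (Sec. V) and $\nu=5/2$ (Sec. VI). The bounds hold for every subband density, so they do not depend on the LDA or on its neglect of the magnetic field.

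As in Ref. 4, all electrons share one transverse density, the field is perpendicular, and subband and Landau level mixing are omitted. We set $e=l_c=1$, where $l_c$ is the magnetic length.

## II. Layered Electrostatics

By a *sample* we mean the following data:

- an interval of the $z$ axis, whose finite endpoints, if any, are grounded gates;
- permittivities $\kappa_\parallel(z)$ and $\kappa_\perp(z)$, bounded above and below by positive constants;
- a normalized density $\rho(z)\ge0$ inside the interval, which may be a delta function.

This includes all the wells of Ref. 4 and the heterostructure with its image charges. The effective interaction is

$$\tilde V(q)=\int\rho\,U_q\,dz,\qquad -(\kappa_\perp U_q')'+\kappa_\parallel q^2U_q=4\pi\rho . \tag{3}$$

The variational principle for Eq. (3) gives $0<\tilde V(q)\le2\pi/(\kappa_{\min}q)$.

Let $A=-\kappa_\parallel^{-1}\partial_z\kappa_\perp\partial_z$, with Dirichlet conditions at the gates. This is a nonnegative self-adjoint operator on $L^2(\kappa_\parallel dz)$, and it does not depend on $q$. The quantity $\tilde V/4\pi$ is the expectation of $(A+q^2)^{-1}$ in the vector $\rho/\kappa_\parallel$. The spectral theorem therefore gives

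$$\tilde V(q)=4\pi\int\frac{d\mu(s)}{q^2+s},\qquad \mu\ge0 . \tag{4}$$

A singular $\rho$ is allowed, since it is still a bounded functional on the form domain of $A$. The bound on $\tilde V$ excludes an atom of $\mu$ at $s=0$.

Thus **every sample has a positive mixture of two-dimensional Yukawa potentials** $2K_0(\sqrt s\,r)$ as its interaction. Representations of this kind are classical for vibrating strings [13] and in resistivity sounding [14]. What is new here is their use to constrain the FQHE Hamiltonian.

**Conversely, every such mixture is a limit of samples, up to an overall factor.** It suffices to treat finite sums $v(x)=\sum_{j=1}^p\mu_j/(x+s_j)$, where $x=q^2$, $\mu_j>0$, and the $s_j>0$ are distinct. By Stieltjes' theorem [13] there are positive numbers $\alpha_j,\beta_j$ such that

$$\frac1{v(x)}=\alpha_1x+\cfrac1{\beta_1+\cfrac1{\ddots+\cfrac1{\alpha_px+1/\beta_p}}}. \tag{5}$$

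Place a thin electron layer between vacuum and a stack that ends on a gate. For $j=1,\dots,p$, the stack has a layer of permittivity $K^2$ and thickness $\alpha_j/K$, followed by a layer of permittivity $1$ and thickness $\beta_j/K$.

Then $\tilde V=4\pi/(q+Y)$, where $Y=-\kappa U_q'/U_q$ at the surface of the stack and $z$ increases toward the gate. Starting from $Y=\infty$ at the gate, a layer of permittivity $\kappa$ and thickness $d$ maps

$$Y\mapsto\frac{Y+\kappa q\tanh qd}{1+Y\tanh(qd)/(\kappa q)} .$$

As $K\to\infty$, the two kinds of layer act on $y=Y/K$ as $y\mapsto y+\alpha_jx$ and $y\mapsto1/(\beta_j+1/y)$. These maps build Eq. (5), so $K\tilde V/4\pi\to v$ pointwise.

## III. Pseudopotentials

In Landau level $n$ the pseudopotentials are

$$V_m^{(n)}=\frac1{4\pi}\int_0^\infty dx\,\tilde V(\sqrt x)\,L_n(x/2)^2L_m(x)\,e^{-x}. \tag{6}$$

Any function $v(x)=\int d\mu(s)/(x+s)$ obeys $v(x)\le v(1)\max(1,1/x)$, and $L_m-L_{m+1}$ vanishes at $x=0$. By dominated convergence, the limits in Sec. II therefore carry over to all differences $V_m-V_{m+1}$. Up to scale and closure, the attainable differences in every Landau level are exactly those of Yukawa mixtures.

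We now take $n=0$. Write $1/(x+s)=\int_0^\infty e^{-t(x+s)}dt$ and use $\int_0^\infty L_me^{-(1+t)x}dx=t^m/(1+t)^{m+1}$. With $u=t/(1+t)$, we obtain

$$V_m-V_{m+1}=\int_0^1\phi\,u^m\,du,\qquad \phi(t)=\int e^{-st}d\mu(s). \tag{7}$$

The function $\phi$ is positive, strictly decreasing, and log-convex in $t$.

Let $\langle\cdot\rangle$ be the normalized average over $0<u<1$ with weight $\phi\,u(1+u)$. Summing Eq. (7) gives, for odd $m\ge5$,

$$f_m=\langle u^2+u^4+\dots+u^{m-3}\rangle . \tag{8}$$

We will repeatedly use Chebyshev's integral inequality in the following form. *Multiplying a weight by a decreasing function lowers the average of any increasing function.* To see this, note that the covariance of the two functions is negative.

The case $\phi=1$ is the logarithmic interaction $\tilde V=4\pi/q^2$, for which $V_m-V_{m+1}=1/(m+1)$. Since $\phi$ decreases, **every sample satisfies**

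$$0<f_m<f_m^{\log}=\frac65\sum_{j=4}^m\frac1j . \tag{9}$$

In particular $f_5<27/50$, $f_7<319/350$ and $f_9<2509/2100$. Both sides of Eq. (9) are sharp for all $m$ simultaneously. They are the limits $s\to\infty$ and $s\to0$ of a single Yukawa potential.

The value of $f_5$ restricts the other parameters further. The Yukawa value $f_5^Y(s)$ decreases continuously from $27/50$ to $0$, so there is a unique $s_*$ with $f_5^Y(s_*)=f_5$. Then

$$f_m^Y(s_*)\le f_m\le\frac{f_m^{\log}}{f_5^{\log}}\,f_5 . \tag{10}$$

For the upper bound, $f_m/f_5$ is the average of $1+u^2+\dots+u^{m-5}$ with weight $\phi\,u^3(1+u)$, and Chebyshev's inequality applies.

For the lower bound we use a standard sign-change argument [15]. Choose $C$ so that $Ce^{-s_*t}$ has the same $V_1-V_3$ as $\phi$. The difference $\phi-Ce^{-s_*t}$ is then orthogonal to $1$ and $u^2$ with weight $u(1+u)$. By log-convexity, it is nonpositive on an interval and positive outside it.

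The polynomial in Eq. (8) is convex in $u^2$. After subtracting its secant in $u^2$ through the ends of that interval, it has the same sign pattern as the difference. The integral of their product is nonnegative, which proves the lower bound.

The lower boundary in Eq. (10) is a Yukawa potential, and the upper boundary is a mixture of the logarithmic and hard-core limits. Mixtures of the two boundaries fill the region between them. So Eq. (10) describes the closure of the attainable pairs $(f_5,f_m)$ exactly.

Since $\hat N_m\ge0$, there is also a consequence for every $N$. Each level of the polarized Hamiltonian lies between the corresponding levels of these two boundary models, matched to the same $V_1,V_3,V_5$.

## IV. Wide Quantum Well

We next consider a uniform dielectric $\kappa$ without gates. In this case

$$\phi(t)=\iint dz\,dz'\,\rho(z)\rho(z')\frac{e^{-(z-z')^2/4t}}{2\kappa\sqrt{\pi t}}=\int\frac{dk}{2\pi\kappa}\,|\hat\rho(k)|^2e^{-k^2t}. \tag{11}$$

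The pure Coulomb interaction has $\phi\propto t^{-1/2}$, and the first expression shows that $\sqrt t\,\phi$ is nondecreasing. Hence, **for any well shape,**

$$f_m^{\rm Coul}\le f_m<f_m^{\log},\qquad\text{in particular}\qquad\frac{17}{48}\le f_5<\frac{27}{50}. \tag{12}$$

A thin layer attains the lower bound. Every square-integrable shape approaches the upper bound when it is stretched. Indeed, for $\rho_w(z)=\rho(z/w)/w$, the second expression in Eq. (11) shows that $w\phi_w(t)$ increases to $\kappa^{-1}\int\rho^2dz$ as $w\to\infty$. By monotone convergence,

$$\frac{\kappa\,(V_m-V_{m+1})}{\int\rho_w^2\,dz}\ \nearrow\ \frac1{m+1}. \tag{13}$$

At any fixed $N$, the rescaled Hamiltonian therefore tends, up to a constant, to the logarithmic one. The shape of a wide well survives only in the energy scale $\kappa^{-1}\int\rho_w^2dz$. The logarithmic core of a thick-layer interaction is familiar, for example from the Gaussian profile [7]. Equation (9) shows that it is also a limit that no sample can pass.

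The finite-$\lambda$ model, $V(r)\propto(r^2+\lambda^2)^{-1/2}$, does pass this limit. It obeys Eqs. (7) and (8) with $\phi\propto t^{-1/2}e^{-\lambda^2/4t}$, which is not decreasing. In the variable $y=1/t=1/u-1$, the weight in Eq. (8) is

$$W(y)=\sqrt y\;e^{-\lambda^2y/4}\,\frac{2+y}{(1+y)^4}.$$

The identity $\int_0^\infty(yW)'dy=0$ reads

$$\frac32-\frac{\lambda^2}4\langle y\rangle+\Big\langle\frac y{2+y}\Big\rangle-4\langle1-u\rangle=0 .$$

Put $\bar u=\langle u\rangle$. We have $y/(2+y)\le1-u$, and Jensen's inequality gives $\langle y\rangle\ge1/\bar u-1$. Therefore

$$\frac{\lambda^2}4\Big(\frac1{\bar u}-1\Big)+3(1-\bar u)\le\frac32 . \tag{14}$$

For $\lambda\ge3$ this forces $\bar u\ge3/4$, and so $f_5\ge\bar u^2\ge9/16>27/50$.

Thus **for $\lambda\ge3l_c$, no sample reproduces even $V_1,V_3,V_5$ of the finite-$\lambda$ model, whatever shift and rescaling are allowed.** This covers the range $\lambda/l_c\approx3.5$–$5$ discussed for the parabolic well in Ref. 4. The disagreement found there between that model and the LDA could not have been removed by any other subband density.

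## V. Excitation Gap and Overlap: $\nu=1/3$

Throughout this section, the planar pseudopotentials (6) are inserted into Eq. (1) on the sphere with $2S=3(N-1)$. We write $\Delta$ for the gap above the ground state at this flux.

### A. Arbitrary electron number

With all states normalized, define

$$g(H)=\min_{\chi\perp\Psi_L}\langle\chi|H|\chi\rangle-\langle\Psi_L|H|\Psi_L\rangle,\qquad \sigma(H)=\big\|(1-|\Psi_L\rangle\langle\Psi_L|)H\Psi_L\big\|.$$

Let $H_s$ be the Yukawa Hamiltonian. Suppose that, for some $g_0>0$ and $\tau$, every $H_s$ satisfies

$$g\ge g_0(V_1-V_3),\qquad\sigma\le\tau g . \tag{15}$$

**Then every sample has a nondegenerate ground state $\Psi_0$, with**

$$\Delta\ge g_0(V_1-V_3),\qquad|\langle\Psi_L|\Psi_0\rangle|\ge(1+\tau^2)^{-1/2}. \tag{16}$$

To prove this, note that $H=\int H_s\,d\mu(s)$. Since $g$ is superadditive and $\sigma$ is subadditive, Eq. (15) holds for $H$. The min-max principle gives $\Delta\ge g(H)$.

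Now write $\Psi_0=\cos\theta\,\Psi_L+\sin\theta\,\chi$ and project the eigenvalue equation on $\chi$. This gives

$$\sin\theta\,\big(\langle\chi|H|\chi\rangle-E_0\big)=-\cos\theta\,\langle\chi|H|\Psi_L\rangle ,$$

so $|\tan\theta|\le\sigma/g\le\tau$.

By the converse in Sec. II, nothing is lost in restricting the test (15) to Yukawa potentials. A scan over the single parameter $s$ replaces the scan over all wells, densities and dielectrics.

### B. Four electrons

For $N=4$ we can obtain unconditional bounds by hand. In units of $V_1-V_3$, and up to a constant, the Hamiltonian is

$$h=\hat N_1-f_5\hat N_5-f_7\hat N_7-f_9\hat N_9 .$$

By Eq. (8), $f_5=a$, $f_7=a+b$ and $f_9=a+b+c$, where $a=\langle u^2\rangle$, $b=\langle u^4\rangle$ and $c=\langle u^6\rangle$. The inequalities of Chebyshev and Jensen give

$$0<a\le\frac{27}{50},\qquad a^2\le b\le\frac{130}{189}\,a,\qquad0<c\le\frac{119}{156}\,b . \tag{17}$$

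The Hilbert space is that of four fermions in a $j=9/2$ shell, and channel $m$ has pair angular momentum $J=9-m$. We use the standard Racah algebra of this shell [16].

There are two multiplets with total angular momentum $L=0$ and none with $L=1$. For three particles with total angular momentum $I$, the operator counting pairs in channel $J$ is $|J\rangle\langle J|$. The vectors $|J\rangle$ have the Gram matrix

$$\langle J|J'\rangle=\delta_{JJ'}+2\sqrt{(2J+1)(2J'+1)}\begin{Bmatrix}j&j&J\\ I&j&J'\end{Bmatrix}. \tag{18}$$

**The sector $L=0$.** Here the four-particle matrices are twice the three-particle matrices with $I=j$. Let $X$ be the $L=0$ state orthogonal to $\Psi_L$. It corresponds to the vector $|J=8\rangle$. Equation (18) gives the following matrix elements.

| $m$ | 1 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|
| $\langle\Psi_L\vert\hat N_m\vert\Psi_L\rangle$ | $0$ | $\frac{208}{51}$ | $\frac{507}{425}$ | $\frac{121}{255}$ | $\frac{108}{425}$ |
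| $\langle X\vert\hat N_m\vert X\rangle$ | $\frac{289}{143}$ | $\frac{25}{187}$ | $\frac{138384}{60775}$ | $\frac{208}{935}$ | $\frac{572}{425}$ |
| $170\sqrt{429}\,\langle\Psi_L\vert\hat N_m\vert X\rangle$ | $0$ | $2600$ | $-\frac{29016}{5}$ | $1144$ | $\frac{10296}{5}$ |

As checks, each $2\times2$ matrix has rank one, and the table obeys the sum rules

$$\sum_m\hat N_m=6,\qquad\sum_mJ(J+1)\hat N_m=L(L+1)+198 . \tag{19}$$

The difference $G$ of the diagonal elements of $h$ and its off-diagonal element $M$ are, to five decimals,

$$G=2.02098-1.92376a-0.83971b-1.09176c,$$
$$M=0.73841a-0.90972b-0.58482c .$$

Equation (17) gives $G>0.36$. Rounding coefficients downward, it also gives

$$0.292G+M\ge0.5901+0.1766a-1.1550b-0.9037c\ge0.5901-1.0921a>0,$$
$$0.292G-M\ge0.5901-1.3002a+0.6645a^2>0 .$$

The mixing angle therefore satisfies $|\tan2\theta|=2|M|/G<0.584$. The lower $L=0$ state has Laughlin overlap $\cos\theta>0.965$, and the upper one lies at least $G$ above it.

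**The sectors $L\ge2$.** We need two operator bounds.

First, by Eq. (18), the nonzero three-particle eigenvalues of $\hat N_1$ for $I=\frac{21}2,\frac{17}2,\frac{15}2,\frac{13}2,\frac{11}2,\frac92,\frac72$ are

$$\tfrac{23}{10},\ \tfrac{209}{130},\ \tfrac9{13},\ \tfrac{323}{286},\ \tfrac{684}{715},\ \tfrac{289}{286},\ \tfrac{714}{715}.$$

The smallest is $9/13$. Following Knabe [17], we expand $\hat N_1^2$ and drop the nonnegative products of projectors on disjoint pairs. Each pair lies in two triples $T$, so

$$\hat N_1^2\ge\sum_T\hat N_{1,T}^2-\hat N_1\ge\tfrac5{13}\hat N_1 .$$

Hence $\hat N_1\ge5/13$ on the complement of $\Psi_L$.

Second, $\hat N_9$ is the pairing operator. Its eigenvalues are $(4-v)(8-v)/20$ at seniority $v=0,2,4$, and $v=0$ occurs only for $L=0$ [16]. So $0\le\hat N_9\le3/5$ when $L\ne0$.

For any $\eta$, Eq. (19) gives the identity

$$h=\eta[L(L+1)-54]+(1-30\eta)\hat N_1+(22\eta-f_5)\hat N_5+(36\eta-f_7)\hat N_7+(42\eta-f_9)\hat N_9 .$$

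Choose $\eta=\max(f_5/22,\,f_7/36)$, which is less than $1/30$ by Eq. (9). Any state with $L\ge2$ then exceeds the energy of $\Psi_L$ by at least

$$B=\tfrac5{13}-\tfrac{774}{13}\eta+(42\eta-f_9)\,n_9+\tfrac{507}{425}f_5+\tfrac{121}{255}f_7+\tfrac{108}{425}f_9 ,$$

where $n_9\in[0,3/5]$ is its expectation of $\hat N_9$. Since $B$ is linear in $n_9$, four cases suffice.

| $\eta$ | $n_9$ | lower bound on $B$ | using Eq. (17) |
|---|---|---|---|
| $f_5/22$ | $0$ | $0.3846-0.7848a+0.7286b+0.2541c$ | $>0.173$ |
| $f_7/36$ | $0$ | $0.3846+0.2677a-0.9253b+0.2541c$ | $>0.185$ |
| $f_5/22$ | $3/5$ | $0.3846-0.2393a+0.1286b-0.3459c$ | $>0.205$ |
| $f_7/36$ | $3/5$ | $0.3846+0.3677a-0.8253b-0.3459c$ | $>0.178$ |

The first row uses $b\ge a^2$ and $c>0$. The other rows use the upper bounds on $c$, $b$ and $a$ in turn, after dropping the $c$ term when it is positive.

We conclude that **for every sample the four-electron ground state is nondegenerate, has $L=0$, and satisfies**

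$$|\langle\Psi_L|\Psi_0\rangle|>0.965,\qquad\Delta>0.17\,(V_1-V_3). \tag{20}$$

The overlap bound is optimal to three digits, because the formulas for $G$ and $M$ give $0.9656$ in the wide-well limit. In the finite-$\lambda$ model, by contrast, Eq. (14) shows that $a,b,c\to1$ as $\lambda\to\infty$. The overlap of the lower $L=0$ state then falls to $0.34$.

## VI. Even Denominator FQHE: $\nu=5/2$

In this section $V_m$ denotes the pseudopotential of the second Landau level, $n=1$. The hollow-core model has $V_1>0$ and all other $V_m=0$, so it requires both singlet channels $m=0,2$ to be weak.

We show instead that **every sample has $V_1>V_3$ and**

$$\frac{V_0-V_1}{V_1-V_3}>\frac67,\qquad\frac{V_1-V_2}{V_1-V_3}<\frac37,\qquad f_5>\frac7{10}. \tag{21}$$

After clearing denominators, all four inequalities are linear in $\mu$. It is therefore enough to prove them for a single Yukawa potential with $s>0$.

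Let $I_m$ be its lowest-level pseudopotentials. Polynomial division gives

$$\frac{4L_1(x/2)^2}{x+s}=\frac{(s+2)^2}{x+s}-(s+3)L_0(x)-L_1(x),$$

so that $4V_m=(s+2)^2I_m-(s+3)\delta_{m0}-\delta_{m1}$.

By Eq. (7) and an integration by parts,

$$Q_m\equiv(m+1)(I_m-I_{m+1})=s\int_0^\infty e^{-st}u^{m+1}dt .$$

We set $Q_{-1}=1$, in agreement with the last integral. This sequence is positive, strictly decreasing and log-convex. Since $du=(1-u)^2dt$, it obeys

$$Q_{m-1}-2Q_m+Q_{m+1}=\frac{sQ_m}{m+1}\qquad(m\ge0). \tag{22}$$

Put $d_m=4(V_m-V_{m+1})$. Using Eq. (22) with $m=0,1$, we find

$$d_0=(s+2)Q_1,\qquad d_1=(s+2)Q_2-(s+1)Q_1,\qquad d_m=\frac{(s+2)^2Q_m}{m+1}\quad(m\ge2).$$

Using Eq. (22) with $m=2,3$ then gives

$$d_1+d_2=\tfrac43Q_2+(s+1)Q_3=\tfrac13\big[(11+4s)Q_3-4Q_4\big]>0, \tag{23}$$

which proves $V_1>V_3$.

Equation (22) also gives $Q_1>(1+s/3)Q_2$. The first two inequalities in Eq. (21) follow from

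$$7d_0-6(d_1+d_2)=(13s+20)Q_1-(2s^2+14s+20)Q_2>0,$$
$$3d_2-4d_1=(s^2-4)Q_2+4(s+1)Q_1>0 .$$

For the third inequality, put $\delta=1-Q_4/Q_3\in(0,1)$. Log-convexity gives $Q_5\ge Q_4^2/Q_3$. Equation (22) with $m=4$ then yields $s(1-\delta)\ge5\delta^2$. With Eq. (23), we obtain

$$\begin{aligned}
\frac6{Q_3}\big[10(d_3+d_4)-7(d_1+d_2)\big]&=10-104\delta+s(52-48\delta)+3s^2(9-4\delta)\\
&\ge10-104\delta+260\delta^2+375\delta^4\\
&=375\big(\delta^2-\tfrac1{30}\big)^2+\big(285\delta^2-104\delta+\tfrac{115}{12}\big).
\end{aligned}$$

The last quadratic has discriminant $10816-10925<0$, so it is positive. This completes the proof of Eq. (21).

In the wide-well limit all $Q_m\to1$, and the three ratios tend to $6/7$, $3/7$ and $27/35$. The first two constants in Eq. (21) are therefore sharp. We do not claim that $7/10$ is optimal. The LDA table of Ref. 4 gives $1.22$, $0.25$ and $0.76$ for the three ratios, consistent with these bounds.

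The hollow-core values of the first two ratios are $-1$ and $1$. The negative outcome of the parameter search in Ref. 4 is thus a general fact: no density, well shape, dielectric mismatch or gate arrangement can even bring $V_0$ down to $V_1$.

Equations (9) and (21) together give

$$f_5^{(n=0)}<\frac{27}{50}<\frac7{10}<f_5^{(n=1)} \tag{24}$$

for any two samples. The pseudopotentials attainable in the two Landau levels are therefore separated by a finite margin, even after shifting and rescaling. These are restrictions on the Hamiltonian, and they do not by themselves identify the phase at half filling.

## VII. Conclusion

We have characterized the pseudopotentials of all quantum wells and heterostructures in layered electrostatic environments. They are Yukawa mixtures, and in the lowest Landau level their f-parameters lie between the hard-core and logarithmic values. For a well in a uniform dielectric, the lower limit rises to the pure Coulomb value.

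Two findings of Ref. 4 become theorems for all samples: the failure of the finite-$\lambda$ model at large width, and the absence of hollow-core pseudopotentials. A third, the persistence of a gapped Laughlin-like ground state, is proved for all samples with four electrons and is reduced to a one-parameter test for any electron number.

We have not carried out that test for $N>4$. We do not prove a gap in the thermodynamic limit, and we make no comparison with measured activation gaps. Any proposed set of pseudopotentials that violates Eq. (9), (10) or (21) requires physics outside the present model, such as subband or Landau level mixing, a tilted field, or nonlocal screening.

## References

1. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
2. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
3. S. He, F. C. Zhang, X. C. Xie, and S. Das Sarma, Phys. Rev. B **42**, 11376 (1990).
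4. M. W. Ortalano, S. He, and S. Das Sarma, Phys. Rev. B **55**, 7702 (1997); arXiv:cond-mat/9602130.
5. F. C. Zhang and S. Das Sarma, Phys. Rev. B **33**, 2903 (1986).
6. F. D. M. Haldane and E. H. Rezayi, Phys. Rev. Lett. **60**, 956 (1988).
7. R. H. Morf, N. d'Ambrumenil, and S. Das Sarma, Phys. Rev. B **66**, 075408 (2002).
8. M. R. Peterson, Th. Jolicoeur, and S. Das Sarma, Phys. Rev. B **78**, 155308 (2008).
9. Z. Papić et al., arXiv:0903.4415.
10. Z. Papić, R. Thomale, and D. A. Abanin, Phys. Rev. Lett. **107**, 176602 (2011).
11. T. Zhao et al., arXiv:2010.08911; S. Das Sarma, arXiv:2611.01885.
12. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); Q. Gao, arXiv:2610.12700; M. G. Scheer and E. Khalaf, arXiv:2610.18854.
13. T. J. Stieltjes, Ann. Fac. Sci. Toulouse **8**, J1 (1894); I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974).
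14. R. L. Parker, Geophysics **49**, 2143 (1984).
15. S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, New York, 1966).
16. G. Racah, Phys. Rev. **63**, 367 (1943); I. Talmi, *Simple Models of Complex Nuclei* (Harwood, Chur, 1993); P. Van Isacker and S. Heinze, arXiv:1406.4094.
17. S. Knabe, J. Stat. Phys. **52**, 627 (1988).
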